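\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,cite}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Mpl}{M_{\rm Pl}}
\newcommand{\dd}{{\rm d}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\begin{center}
{\LARGE Dark energy on arbitrarily steep potentials:\\[3pt]
A Galileon speed limit and sharp swampland bounds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent Numerical examples have shown that a cubic Galileon on an exponential potential of slope $\lambda=1$ passes bounds on dark energy that quintessence fails. We prove that the slope can be arbitrarily large, both for this model and for an infinite-dimensional class of Horndeski theories containing it. An exact speed limit prevents the potential from decaying faster than a rate $\nu$ fixed by the Lagrangian. It gives $|1+w|=\mathcal{O}(\nu/H_0)$ throughout the past, uniformly in $\lambda$, without ghost or gradient instabilities. We also determine the future. For $\lambda<\sqrt2$, which includes the earlier examples, every downhill solution eventually violates trans-Planckian censorship. For every potential with slope at least $\sqrt2$ there is no event horizon, and $\ln(aH)$ grows by at most $2H_0/\nu$ plus a logarithm. The coefficient 2 is optimal. A single minimally coupled scalar with any $\lambda\ge\sqrt2$ can therefore stay within $3\%$ of $w=-1$ until today and meet the distance, strong de Sitter and censorship criteria together.
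\end{abstract}

\section{Introduction}

A cosmological constant describes the present acceleration of the universe economically, although recent distance measurements show some preference for evolving dark energy \cite{DESI}. Quantum gravity offers a separate reason to look for alternatives. The swampland conjectures propose that a consistent effective theory of a scalar $\pi$ with potential $V$ has the following properties.
\begin{itemize}
\item[(S1):] The field excursion is at most of order $\Mpl$ \cite{OV}.
\item[(S2):] The slope obeys $\Mpl|V'|/V\ge c$ with $c$ of order one \cite{Obied}. The strong version, proposed for asymptotic regions of field space, has $c=\sqrt2$ \cite{BV,Rudelius}.
\item[(S3):] No sub-Planckian wavelength is stretched beyond the Hubble radius, so that $a(t)/a(t_*)<\Mpl/H(t)$ for $t>t_*$. This is the trans-Planckian censorship conjecture \cite{BV}.
\end{itemize}

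Quintessence is in difficulty with these conditions. For $V\propto e^{-\lambda\pi/\Mpl}$, earlier data required $\lambda\lesssim0.6$ \cite{Agrawal,HBBR}. A fit including DESI DR2 gives $\lambda=0.70^{+0.17}_{-0.20}$ \cite{Akrami}, and spatial curvature does not allow $\lambda\geq\sqrt2$ either \cite{curved}. Steeper potentials have been accommodated by coupling the scalar to dark matter \cite{STT,Pourtsidou}, or by adding a second field on a curved target space \cite{CDP,RH}. In the latter models the attractor accelerates forever.

Brahma and Hossain \cite{BH1} instead used the cubic Galileon with a potential \cite{Ali,HS}. They showed numerically that, at $\lambda=1$, suitable initial conditions bring the equation of state within the observational bounds. Their later analysis \cite{BH2}, with $\lambda\le1$, argued that the model also respects (S3), because its attractor is not de Sitter space. The underlying friction is familiar from slow-roll inflation, where the Galileon term effectively flattens a steep potential \cite{Kamada,OT}. More recent Galileon models of dark energy aim at phantom crossing and use a kinetic term of the opposite sign \cite{Tsujikawa,Wolf,Hallam}. To our knowledge, none of these works establishes how steep the potential can be, or bounds the total amount of acceleration that the friction produces.

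We answer both questions without a slow-roll approximation. Our main result is that the model of \cite{BH1}, with any $\lambda\ge\sqrt2$, has an explicit range of couplings in which it is close to $\Lambda$CDM, is stable, has no event horizon and obeys (S1)--(S3) (Corollary~\ref{cor}). For $\lambda<\sqrt2$ no coupling achieves this. The proof rests on two inequalities. A monotone quantity gives a speed limit for the field (Theorem~\ref{speed}). A second quantity bounds the growth of $aH$ for all potentials obeying the strong form of (S2) (Theorem~\ref{upper}). The two match at leading order, so the lifetime of the acceleration is determined (Theorem~\ref{sharp}).

\section{The model: the cubic Galileon and its convex extensions}

We set $\Mpl=1$ and consider
\begin{equation}\label{action}
S=\int\dd^4x\sqrt{-g}\,\Big[\frac R2+X-V(\pi)-G_3(X)\Box\pi\Big]+S_{\rm m}+S_{\rm r},
\qquad X=-\tfrac12(\nabla\pi)^2 .
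\end{equation}
Matter and radiation are minimally coupled, and gravitational waves are luminal. The potential is positive and $C^2$ on the real line, with slope $\ell(\pi)=-V'/V>0$. For the exponential potential, $\ell=\lambda$.

On a homogeneous background, $G_3$ enters only through
\begin{equation}
q(v)=v^2\,G_{3X}(v^2/2),\qquad v=\dot\pi .
\end{equation}
We assume throughout that \emph{$q$ is $C^2$ and convex on $[0,\infty)$, with $q(0)=0$ and $q>0$ for $v>0$}. This covers every nonconstant polynomial $G_3$ with nonnegative coefficients. The model of \cite{BH1} is $G_3=\beta X$ and $q=\beta v^2$, with $\beta=-\alpha/M^3>0$ in their notation. We refer to it as the cubic model.

For a slope $k>0$, define a rate $\nu_k$ by
\begin{equation}\label{nu}
q(\nu_k/k)=k/3 .
\end{equation}
For the exponential potential we write $\nu=\nu_\lambda$. In the cubic model, $\nu=(\lambda^3/3\beta)^{1/2}$. The variables $(x,y,\epsilon)$ of \cite{BH1} satisfy $\epsilon y^2/x=2\sqrt6\,\beta V$, so the choice of the initial ratio $\epsilon/x$ made there is a choice of $\nu$.

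\section{Cosmological dynamics under the swampland conditions}

Let $\rho_b=\rho_{\rm m}+\rho_{\rm r}$ and $P_b=\rho_{\rm r}/3$. The flat FLRW equations are \cite{KGB,KYY}
\begin{gather}
3H^2=\rho_b+\rho_\pi,\qquad -2\dot H=\rho_b+P_b+\rho_\pi+P_\pi,\label{fried}\\
\rho_\pi=\tfrac12v^2+3Hvq+V,\qquad \rho_\pi+P_\pi=vJ-q\dot v,\label{rhoP}\\
\dot J+3HJ=\ell V,\qquad J\equiv v+3Hq .\label{J}
\end{gather}
By a \emph{solution} we mean one that has $H>0$, $v\ge0$, $\rho_{\rm m}>0$ and $\rho_{\rm r}\ge0$ at an initial time $t_i$. The field thus starts at rest or rolling downhill, as in \cite{BH1}. We write $N=\ln a$, $w=P_\pi/\rho_\pi$ and $\Omega=\rho_\pi/3H^2$. A subscript 0 refers to a time $t_0\geq t_i$, which in applications is today.

Linear scalar perturbations are governed by the standard expressions \cite{BS,BH2}. For (\ref{action}), the kinetic coefficient is a positive multiple of $D$ and the squared sound speed is $c_s^2=\cC/D$, where
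\begin{equation}\label{DC}
D=1+3Hq'+\tfrac32q^2,\qquad
\cC=1+\frac{q'\dot v}{v}+\frac{4Hq}{v}-\frac{q^2}{2},\qquad q'=\frac{\dd q}{\dd v}.
\end{equation}
The braiding parameter and the quasi-static gravitational coupling are
\begin{equation}\label{mu}
\alpha_B=\frac{vq}{H},\qquad \mu\equiv\frac{G_{\rm eff}}{G_N}=1+\frac{q^2}{2\cC}.
\end{equation}

\subsection{Global analysis}

The fixed points found in \cite{BH1} all have a vanishing Galileon term, so they do not tell us how long its friction lasts. To follow whole trajectories, we introduce
\begin{equation}
E=H-\tfrac12 I,\qquad I=\int_0^vq(v')\,\dd v' .
\end{equation}
This combination removes $\dot v$ from the second Friedmann equation. Equations (\ref{fried}) and (\ref{rhoP}) give
\begin{align}
\dot E&=-\tfrac12(\rho_b+P_b+vJ),\label{E1}\\
\dot E+3HE&=V+\tfrac12(\rho_b-P_b)+\tfrac32H(vq-I).\label{E2}
\end{align}
Convexity implies $I\le vq/2$ and $q\le vq'$. The Friedmann constraint implies $vq<H$. Hence
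\begin{equation}\label{Ebounds}
\tfrac34H<E\le H,\qquad HE\ge H^2-Hvq\ge\tfrac13(V+\rho_b).
\end{equation}
Substituting $\dot H=\dot E+q\dot v/2$ into (\ref{J}), and then using the constraint, we obtain two forms of the field equation:
\begin{equation}\label{vdot}
D\dot v=\ell V-3HJ+\tfrac32q(\rho_b+P_b+vJ)=S-3HvZ .
\end{equation}
Here
\begin{equation}
S=(\ell-3q)V-\tfrac32q(\rho_b-P_b),\qquad Z=1+\tfrac32q^2,\qquad D=Z+3Hq'.
\end{equation}

\begin{lemma}\label{stable}
Every solution exists for all $t>t_i$ and has $v>0$, $H>0$ and $a\to\infty$. It has $D\geq1$ and $c_s^2>0$, so there is no ghost or gradient instability.
\end{lemma}

\begin{proof}
For $v\ge0$ and $H>0$ we have $D\ge1$, so the equations are regular. At $v=0$, (\ref{vdot}) gives $\dot v>0$. The constraint prevents $H$ from vanishing. Since $E$ decreases, $H$ and $v\le\sqrt6H$ are bounded, so $\pi$ stays finite at finite times and the solution is global. If $a$ were bounded, $H^2\ge\rho_{\rm m}/3$ would be bounded away from zero, which is a contradiction.

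Put $b=Hq/v$ and $\xi=\alpha_B<1$. Then $q^2=b\xi$ and $J=v(1+3b)$. The first form of (\ref{vdot}) gives $D\dot v\ge-Hv(3-\tfrac32\xi)(1+3b)$. Inserting this in (\ref{DC}) yields
\[
D\cC\ge\big(1+4b-\tfrac12b\xi\big)\big(1+\tfrac32b\xi\big)+Hq'\big(3b+3b\xi+\tfrac32\xi\big)\ge1.\qedhere
\]
\end{proof}

The integrated form of (\ref{J}) is a standard tool \cite{KGB,CL}. Our observation is that $a^3E$ is sourced by the same potential, together with terms of definite sign.

\begin{theorem}[Speed limit]\label{speed}
Suppose $\ell\le\lambda$. Every solution enters the region $J<\lambda E$ in finite time and never leaves it. In this region,
\begin{equation}\label{limit}
\lambda v<\nu_\lambda\qquad\text{and}\qquad v<\lambda H .
\end{equation}
\end{theorem}

\begin{proof}
By (\ref{J}) and (\ref{E2}),
\[
\frac{\dd}{\dd t}\Big[a^3\Big(E-\frac J\lambda\Big)\Big]
=a^3\Big[\Big(1-\frac\ell\lambda\Big)V+\frac{\rho_b-P_b}{2}+\frac32H(vq-I)\Big]\ge\frac{a^3\rho_{\rm m}}2 .
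\]
The last expression is a positive constant, which proves the first claim. In the region, $v+3Hq<\lambda H$. Thus $v<\lambda H$ and $q<\lambda/3$. Since $q$ is strictly increasing, the latter is $\lambda v<\nu_\lambda$.
\end{proof}

The first inequality in (\ref{limit}) says that $V$ decays no faster than $e^{-\nu_\lambda t}$, whatever the matter density. It resembles the DBI speed limit \cite{DBI}, but the Lagrangian has no singularity at the limiting speed. Here the limit is dynamical.

\subsection{Imposing the swampland conditions}

Define the future growth of $aH$ by
\begin{equation}
\cN=\sup_{t\ge t_0}\ln\frac{aH}{a_0H_0}.
\end{equation}
For future times, (S3) reads $\cN<\cN_{\max}=\ln[a_*\Mpl/(a_0H_0)]$. Following \cite{PMB}, we take $t_*$ at the beginning of the radiation era. In any case $\cN_{\max}<\ln(\Mpl/H_0)\simeq139$. Even if the radiation era begins at the Planck temperature, $\cN_{\max}\simeq66$.

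For canonical fields with exponential potentials, the threshold $\sqrt2$ and late-time bounds on acceleration are known \cite{BV,STT2}. The next theorem includes the Galileon interaction and holds at all times. It allows a potential of any shape and requires no upper bound on the slope. We write $f_+=\max(f,0)$ and $\ln_+f=(\ln f)_+$.

\begin{theorem}\label{upper}
Suppose $\ell\ge c\ge\sqrt2$. Then for every solution and every $t_0\geq t_i$,
\begin{equation}\label{Nbound}
\cN\le\frac{2H_0}{\nu_c}+4\ln_+\frac{3H_0}{2\nu_c}+5 .
\end{equation}
In particular, there is no future event horizon.
\end{theorem}

\begin{proof}
Introduce
\[
p=cv,\quad u=\frac{3q}{c},\quad \chi=\frac vH,\quad s=\frac{J}{cH}=u+\frac\chi c,\quad
\omega=\frac I{2H},\quad Y=2s-1-\frac{\chi^2}2 .
\]
We follow the locally Lipschitz function
\begin{equation}
F=a\,\max\Big\{E-\frac J{2c},\ \frac E2\Big\},\qquad \tfrac38aH\le F\le aH .
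\end{equation}

\emph{Step 1: almost everywhere, $\dd\ln F/\dd N\le \mathcal R\equiv\min(1,Y_+)$.}

First suppose $J\le cE$, that is, $s\le1-\omega$. Then $F=a(E-J/2c)$. We use (\ref{J}) with $\ell\ge c$, then (\ref{E1}), and eliminate $\rho_b+V+3Hvq$ by the constraint:
\[
\frac{\dot F}{a}\le\dot E+HE-\frac V2+\frac{HJ}{c}=\frac{H^2}{2}(Y-2\omega)-\frac{P_b}2 .
\]
In this case $Y\le1$, so $Y-2\omega\le(1-\omega)Y_+$. Since $F\ge aH(1-\omega)/2$, the claim follows.

Now suppose $J\ge cE$. Then $F=aE/2$ and $Y\ge1-2\omega-\chi^2/2$. By (\ref{E1}),
\[
\frac{\dd\ln F}{\dd N}\le1-\frac{vJ}{2H^2}=1-\frac{\chi^2}2-\frac{3vq}{2H}\le1-\frac{\chi^2}{2}-2\omega\le\min(1,Y).
\]

\emph{Step 2: $\mathcal R$ is controlled by the decrease of $E$.}

Let $\Gamma=-\dd E/\dd N$. By (\ref{E1}), $\Gamma\ge ps/2\ge pu/2$. We need only consider times with $Y>0$. At those times $s>1/2$, so
\begin{equation}\label{pG}
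p<4\Gamma .
\end{equation}
By convexity, $u\le p/\nu_c$ when $p\le\nu_c$. Also $u\ge1$ when $p\ge\nu_c$. Together with $2u-1\le u^2$, this gives, for all $p$,
\[
\min\{1,(2u-1)_+\}\le\frac{up}{\nu_c},\qquad \min\{1,2u\}\le\frac{2p}{\nu_c}.
\]
Now $Y=2u-1+2\chi/c-\chi^2/2$. Because $c^2\ge2$, we have both $Y\le2u-1+p/H$ and $Y\le2u-1+2/c^2\le2u$. Using (\ref{pG}), these two estimates give respectively
\[
\mathcal R\le\frac{up}{\nu_c}+\frac pH\le\Gamma\Big(\frac2{\nu_c}+\frac4E\Big),
\qquad
\mathcal R\le\frac{2p}{\nu_c}\le\frac{8\Gamma}{\nu_c}.
\]

\emph{Step 3: integration.}

Since $E$ decreases and $0<E\le H_0$ for $t\ge t_0$,
\[
\ln\frac{F}{F_0}\le\int_0^{H_0}\Big[\frac2{\nu_c}+\min\Big(\frac6{\nu_c},\frac4E\Big)\Big]\dd E
\le\frac{2H_0}{\nu_c}+4+4\ln_+\frac{3H_0}{2\nu_c}.
\]
Passing from $F$ to $aH$ adds at most $\ln(8/3)<1$, which proves (\ref{Nbound}). Finally, $\int\dd t/a=\int\dd N/(aH)$ diverges, because $aH$ is bounded and $N\to\infty$.
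\end{proof}

For the exponential potential, the speed limit supplies the converse. We define
\begin{equation}
\delta=\frac{\nu}{H_0},\qquad H_V=\sqrt{V(t_0)/3}.
\end{equation}

\begin{theorem}\label{sharp}
Let $V\propto e^{-\lambda\pi}$.

(a) If $\lambda<\sqrt2$, every solution has $aH\to\infty$ and an event horizon. Thus (S3) fails, whatever $G_3$ is.

(b) If $\lambda\ge\sqrt2$, every solution has finite $\cN$ and no event horizon. If in addition $J<\lambda E$ at $t_0$ and $\delta\le1$, then
\begin{equation}\label{twosided}
\frac{2H_V}{\nu}-\ln\frac1\delta-2\ \le\ \cN\ \le\ \frac{2H_V}{\nu}+5\ln\frac1\delta+11 .
\end{equation}
\end{theorem}

\begin{proof}
(a) Eventually $v<\lambda H$, so $V\ge{\rm const}\times a^{-\lambda^2}$. Hence $aH\ge{\rm const}\times a^{1-\lambda^2/2}$, which diverges and makes $\int\dd N/(aH)$ converge.

(b) The first statement follows from Theorem~\ref{upper}. Put $L=\ln(1/\delta)$, $n=2H_V/\nu$ and $\tau=e^{-\nu(t-t_0)/2}$. By (\ref{limit}), $H\ge\sqrt{V/3}\ge H_V\tau$. Integrating gives $N-N_0\ge n(1-\tau)$, so
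\[
\ln\frac{aH}{a_0H_0}\ge n(1-\tau)+\ln\frac{H_V\tau}{H_0}.
\]
If $n\ge1$, the choice $\tau=1/n$ gives $\cN\ge n-1-\ln2-L$. If $n<1$, the claimed lower bound is negative and holds trivially.

For the upper bound, let $t_1$ be the time at which $N-N_0=2L/3$. Then $\rho_b(t_1)\le3\nu^2$. The speed limit gives $vq<\nu/3$ and $v^2<\nu^2/2$. The constraint at $t_1$ therefore reads
\[
H_1^2<H_V^2+\tfrac{13}{12}\nu^2+\tfrac13\nu H_1,
\]
and so $H_1<H_V+1.4\,\nu$. Also $H<\frac43H_0$ for all $t\ge t_0$, by (\ref{E1}) and (\ref{Ebounds}). This controls $aH$ up to $t_1$. Applying Theorem~\ref{upper} from $t_1$ onward gives
\[
\cN\le\tfrac23L+\ln\tfrac43+(n+2.8)+4(L+\ln2)+5<n+5L+11.\qedhere
\]
\end{proof}

The coefficient 2 in (\ref{Nbound}) is optimal. To see this, take the exponential with $\lambda=c$ and release the field from rest at $t_0$ with $\rho_b\ll V$ and $\delta\ll1$. Then $H_V/H_0\to1$ in (\ref{twosided}). Among all potentials with slope at least $c$, the exponential thus allows the most acceleration, to leading order.

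Part (a) applies to the examples of \cite{BH1,BH2}. They avoid a de Sitter attractor, but if the action is followed for all time they violate the inequality in (S3).

\section{Bounds on observables}

From now on $V\propto e^{-\lambda\pi}$. Define $\kappa=HJ/(\lambda V)$. We call a solution \emph{thawing} if
\begin{equation}
0\le\kappa(t_i)\le\tfrac13 .
\end{equation}
This is an interval of initial velocities that includes release from rest, and $t_i$ may be arbitrarily early. By (\ref{Ebounds}), such data satisfy
\begin{equation}\label{ry}
\frac{J}{\lambda E}\le\frac{V}{V+\rho_b}<1
\end{equation}
at $t_i$. The speed limit therefore holds from the start.

Thawing solutions exist with any prescribed present densities. Fix $\rho_{\rm m0}$, $\rho_{\rm r0}$, $a_i<a_0$ and $\kappa(t_i)$, and vary $V_i=V(t_i)$. On the constraint surface $HJ$ increases strictly with $v$, from zero to infinity, so the initial velocity is a continuous function of $V_i$. From $H^2\ge\rho_{\rm m}/3$ we have
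\[
t_0-t_i<T\equiv\frac{2}{3H_0\sqrt{\Omega_{\rm m0}}}=\frac{2}{\sqrt{3\rho_{\rm m0}}},\qquad H(t_i)\ge\frac{2}{3T}.
\]
Integrating (\ref{J}) then gives $J\le2\lambda V_iT$. With $\rho_\pi\le V+vJ$ and (\ref{limit}), we find for $t_i\le t\le t_0$ that
\begin{equation}\label{sandwich}
V_ie^{-\nu T}\le V\le\rho_\pi\le V_i(1+2\nu T),\qquad
\Delta\pi<\frac{\nu T}{\lambda}=\frac{2\delta}{3\lambda\sqrt{\Omega_{\rm m0}}}.
\end{equation}
By continuity, some $V_i$ produces any desired $\rho_{\pi0}>0$. The last inequality gives (S1), with a margin that grows with the slope.

\begin{theorem}\label{obs}
Consider a thawing solution with $\delta\le1$, and put $\sigma=\nu/3H_V$. Then $\sigma\le\delta/\sqrt{9\Omega_0(1-\delta/3)}$, and for $t_i<t\le t_0$,
\begin{equation}\label{general}
-\sigma\sqrt\Omega\le1+w\le2\sigma\sqrt\Omega,\qquad
\alpha_B\le\sigma\Omega^{3/2},\qquad
0\le\mu-1\le\frac{\alpha_B}{8-4\alpha_B}.
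\end{equation}
In the cubic model with $\lambda\ge\sqrt2$, these improve to
\begin{equation}\label{cubic}
-\tfrac12\sigma\Omega\le1+w\le\sigma(1+\sigma)\Omega,\qquad\alpha_B\le\sigma\Omega^2 .
\end{equation}
\end{theorem}

\begin{proof}
We first show that (\ref{ry}) persists. Write $r=J/(\lambda E)$, $y=V/(V+\rho_b)$ and $\gamma=1+P_b/\rho_b\ge1$. At a time when $r=y$, Eqs.~(\ref{J}) and (\ref{E2}) give
\[
E\dot r\le V(1-y)-\tfrac12y(\rho_b-P_b)=\tfrac12y(\rho_b+P_b).
\]
By (\ref{Ebounds}), this implies $\dot r\le\frac32\gamma Hy(1-y)$. On the other hand, $\dot y=y(1-y)(3\gamma H-\lambda v)$. For $t\le t_0$ we have $\lambda v<\nu\le H_0<\frac43E_0\le\frac43H$. Hence $\dot y>\dot r$ whenever $r=y$, and $r\le y$ is preserved.

Since $y\le\Omega$, it follows that
\begin{equation}\label{conseq}
3q\le\lambda y\le\lambda\Omega,\qquad vJ\le\frac{\lambda v}{3H}\rho_\pi,\qquad 0\le S\le\lambda V .
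\end{equation}
For the lower bound on $S$ we used $S\ge\lambda V-3q(V+\rho_b)$. The second inequality gives $V(t_0)\ge\rho_{\pi0}(1-\delta/3)$, which is the stated bound on $\sigma$.

The second form of (\ref{vdot}) now yields
\begin{equation}\label{qv}
-\frac{3HvqZ}{D}\le q\dot v\le\frac{\lambda Vq}{3Hq'}\le\frac{\lambda v}{3H}\rho_\pi .
\end{equation}
The left side is at least $-3Hvq\ge-vJ$. Thus (\ref{rhoP}) gives
\[
-\frac{\lambda v}{3H}\le1+w\le\frac{2\lambda v}{3H},\qquad \alpha_B\le\frac{\lambda v}{3H}\,\Omega .
\]
In the past $3H^2\Omega\ge V\ge3H_V^2$, so $\nu/3H\le\sigma\sqrt\Omega$. With $\lambda v<\nu$, this proves the first two parts of (\ref{general}).

Next, (\ref{qv}) implies $q'\dot v/v\ge-3Hq'Z/D\ge-Z$. Therefore
\[
\cC\ge\frac{4Hq}{v}-2q^2=\frac{Hq}{v}(4-2\alpha_B),
\]
and (\ref{mu}) gives the bound on $\mu$.

In the cubic model, $(\lambda v/\nu)^2=3q/\lambda\le\Omega$, which supplies an extra factor $\sqrt\Omega$. Also $q/q'=v/2$, which halves the right side of (\ref{qv}). On the left side, using $D\ge3Hq'$, we get
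\[
-q\dot v\le\frac{v^2Z}{2}\le\nu^2\Omega\Big(\frac1{2\lambda^2}+\frac1{12}\Big)\le\frac{\nu^2\Omega}{3}=\Big(\frac{\nu}{3H}\Big)^2\rho_\pi .
\]
Combining these estimates gives (\ref{cubic}).
\end{proof}

Once $\delta$ is fixed, $\lambda$ has disappeared from these bounds. Data consistent with a neighbourhood of $\Lambda$CDM can therefore bound $\nu$, but they cannot bound the slope alone.

The interaction can also be chosen so that the background respects the null energy condition and has subluminal perturbations.

\begin{proposition}\label{causal}
Let $G_3\propto X^k$, and consider a thawing solution with $\kappa(t_i)\ge1/5$. If $k\ge1$, then $w>-1$ for all $t\geq t_i$. If $k\ge2$, then also $0<c_s^2<1$ for all $t\geq t_i$.
\end{proposition}

\begin{proof}
Put $m=2k$, so that $vq'=mq$. Let $\eta=\dot v/Hv$ and $\varepsilon=-\dot H/H^2$. Since $S>-3q(V+\rho_b)\ge-9H^2q$, Eq.~(\ref{vdot}) gives
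\[
D(\dot v+3Hv)=S+9mH^2q>0 .
\]
Thus $\eta>-3$. It follows that
\[
\dot H+3H^2=V+\tfrac12(\rho_b-P_b)+\tfrac12q(\dot v+3Hv)>0,
\]
so $\varepsilon<3$. From (\ref{fried}), $\eta>-3$ and $J<\lambda H$, we also obtain $\varepsilon\le2+vJ/H^2<2+\lambda v/H$. Therefore
\[
\frac{\dd\kappa}{\dd N}=1-\Big(3+\varepsilon-\frac{\lambda v}{H}\Big)\kappa>1-5\kappa ,
\]
and $\kappa\ge1/5$ persists.

With $\theta=3Hq/J\in(0,1)$, we then have
\[
\eta\,[1+(m-1)\theta]-\theta\varepsilon=\frac{\dd\ln J}{\dd N}=\frac1\kappa-3\le2,
\qquad\text{so}\qquad
\eta<\frac{2+3\theta}{1+(m-1)\theta}.
\]
For $m\ge2$ this gives $\eta<3$, and $\rho_\pi+P_\pi=v^2+Hvq(3-\eta)>0$. For $m\ge4$ it gives $\eta<2$, and $D-\cC=(Hq/v)(3m-4-m\eta)+2q^2>0$. Lemma~\ref{stable} gives $c_s^2>0$.
\end{proof}

We can now collect the constraints. The bounds on $w$, $\mu$ and $\Delta\pi$ below cover the whole interval from $t_i$ to today.

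\begin{corollary}\label{cor}
Let $\lambda\ge\sqrt2$ be arbitrary, and take a thawing solution with $\Omega_0=0.7$ and $\Omega_{\rm m0}\simeq0.3$.

(a) In the cubic model with $\beta^{-1}=0.03\,\Mpl H_0^2/\lambda^3$, that is $\delta=0.1$,
\[
-1.015<w<-0.970,\qquad 0\le\mu-1<0.003,\qquad\Delta\pi<0.13\,\Mpl/\lambda,\qquad\cN<36 .
\]

(b) For $G_3\propto X^2$ with $\delta=0.05$ and $\kappa(t_i)\ge1/5$,
\[
-1<w<-0.966,\qquad 0\le\mu-1<0.002,\qquad\Delta\pi<0.07\,\Mpl/\lambda,\qquad\cN<59,
\]
and the sound speed is subluminal at all times.

(c) For any $G_3$ in our class, the range $0.05\le\delta\le1$ gives $\cN<59$ and so satisfies (S3). The range $\delta\le0.011$ gives $\cN>145$ and so violates it.

In all cases there is no ghost, gradient instability or event horizon.
\end{corollary}

\begin{proof}
Theorem~\ref{obs} gives $\sigma<0.04053$ in (a) and $\sigma<0.0201$ in (b). Then $w<0$, so $\Omega$ is increasing and $\Omega\le0.7$ in the past. The bounds in (a) and (b) follow from (\ref{Nbound}), (\ref{sandwich})--(\ref{cubic}) and Proposition~\ref{causal}. Part (c) follows from (\ref{Nbound}) and from the lower bound in (\ref{twosided}), using $H_V^2\ge0.7H_0^2(1-\delta/3)$. The final statement is Lemma~\ref{stable} together with Theorem~\ref{upper}.
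\end{proof}

The Galileon scale in (a) is $\beta^{-1/3}\simeq0.3\,(\Mpl H_0^2)^{1/3}/\lambda$. For slopes of order one, this is close to the usual scale of Galileon dark energy.

To compare with the test used in \cite{BH1}, recall the approximate thawing curve of quintessence with slope $\lambda_q$ \cite{SS}:
\begin{equation}\label{U}
1+w\simeq\frac{\lambda_q^2U^2}{3\Omega},\qquad
U(\Omega)=1-\frac{1-\Omega}{\sqrt\Omega}\,{\rm artanh}\sqrt\Omega\ \ge\ \frac{2\Omega}{3}.
\end{equation}
The slope $\lambda_q=0.6$, which that test allows, has $1+w\gtrsim0.053\,\Omega$. In case (a), Eq.~(\ref{cubic}) gives $|1+w|<0.043\,\Omega$ for every $\lambda\ge\sqrt2$. To the accuracy of (\ref{U}), our solutions are closer to $w=-1$ at each $\Omega$ than this allowed quintessence model.

The leading deviation from $\Lambda$CDM can also be found in closed form.

\begin{proposition}\label{law}
In the cubic model, take a thawing solution with $\rho_{\rm r}=0$ and $a_i\le\delta a_0$. As $\delta\to0$ at fixed $H_0$ and $\Omega_0$,
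\begin{equation}\label{thaw}
1+w=\frac{\nu\sqrt U}{12H\Omega}\big[(5+\Omega)U-2\Omega\big]+\mathcal O(\delta^2),\qquad
\mu-1=\frac{\nu\,U^{3/2}}{12H(2+\bar\eta)}+\mathcal O(\delta^2),
\end{equation}
where $\bar\eta=3\Omega/2U-3(1+\Omega)/4$. The errors are uniform in $\lambda\ge\sqrt2$ on any bounded interval of redshift $z\geq0$.
\end{proposition}

\begin{proof}
By (\ref{sandwich}), $V$, $\rho_\pi$ and $H(a)$ agree with their $\Lambda$CDM values up to relative errors $\mathcal O(\delta)$ throughout the past. Integrating (\ref{J}) gives
\[
\frac{J}{\lambda H}=\frac{1}{a^3H}\int_{a_i}^a\frac{\tilde a^2V}{H}\,\dd\tilde a+\mathcal O(\delta^{9/2})=U(\Omega)+\mathcal O(\delta).
\]
The integral is evaluated with $a^3\propto\sinh^2\varphi$, $H\propto\coth\varphi$ and $\Omega=\tanh^2\varphi$. Since $v/\lambda H=\mathcal O(\delta)$, it follows that $3q/\lambda=U+\mathcal O(\delta)$ and $\lambda v/\nu=\sqrt U+\mathcal O(\delta)$.

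In (\ref{vdot}), both $Z/(Hq')$ and $vZ/(\lambda H)$ are $\mathcal O(\delta)$, while
\[
S=3\lambda H^2\big[\Omega-\tfrac12U(1+\Omega)+\mathcal O(\delta)\big].
\]
Hence $\dot v/Hv=\bar\eta+\mathcal O(\delta)$. Substitution gives
\[
\rho_\pi+P_\pi=\lambda vH\big[U(1-\bar\eta/3)+\mathcal O(\delta)\big],\qquad
\cC=\frac{Hq}{v}\big[4+2\bar\eta+\mathcal O(\delta)\big],
\]
and (\ref{thaw}) follows.
\end{proof}

For $\Omega_0=0.7$ we have $U=0.566$ and $\bar\eta=0.580$. To leading order in $\delta$, Eqs.~(\ref{thaw}) and (\ref{twosided}) give
\begin{equation}\label{relations}
1+w_0=0.164\,\delta,\qquad \mu_0-1=0.084\,(1+w_0),\qquad \cN=\frac{0.27}{1+w_0}.
\end{equation}
None of these relations involves the slope. With Corollary~\ref{cor}(c), the first shows that censorship requires $1+w_0\gtrsim0.002$ in the cubic model. This floor holds however steep the potential is.

\section{Looking ahead: data and UV completion}

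For the theories (\ref{action}) with an exponential potential, the slope and the rate $\nu$ have separate roles. The slope decides whether an event horizon forms, with threshold $\sqrt2$. The rate controls both the present deviation from $\Lambda$CDM and the lifetime of the acceleration. Observations bound $\nu$ from above, censorship bounds it from below, and the two requirements are compatible for every $\lambda\ge\sqrt2$.

We have not performed a likelihood analysis. The solutions of Corollary~\ref{cor} are close to $\Lambda$CDM, and they do not reproduce the pronounced phantom crossing of the DESI $w_0w_a$ fits \cite{DESI}. It would be useful to fit $\delta$ at fixed $\lambda\ge\sqrt2$, where only one parameter is added to $\Lambda$CDM.

Several theoretical questions remain. As in \cite{BH1}, we applied (S2) to the field that is canonically normalized at $X=0$. Other prescriptions have been proposed for non-canonical theories \cite{Mizuno,ST}, although our statements about $aH$ and horizons do not depend on this choice. We imposed (S1) only up to the present, since the field eventually runs to infinity. The height of the potential is still adjusted to the observed dark energy density.

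Finally, our stability results concern linear perturbations of FLRW. They do not address the instability that gravitational waves can induce for braiding of order $10^{-2}$ or larger \cite{Creminelli}, a threshold near our examples. In the cubic model, the leading-order sound speed $c_s^2=(2+\bar\eta)/3$ approaches $7/6$ in the matter era. The interaction $X^2\Box\pi$ avoids this superluminality on the cosmological background, and so may be the better starting point in the search for a UV completion.

\begin{thebibliography}{99}\small
\bibitem{DESI} DESI Collaboration, arXiv:2503.14738.
\bibitem{OV} H.~Ooguri and C.~Vafa, arXiv:hep-th/0605264.
\bibitem{Obied} G.~Obied, H.~Ooguri, L.~Spodyneiko and C.~Vafa, arXiv:1806.08362.
\bibitem{BV} A.~Bedroya and C.~Vafa, arXiv:1909.11063.
\bibitem{Rudelius} T.~Rudelius, arXiv:2101.11617.
\bibitem{Agrawal} P.~Agrawal, G.~Obied, P.~J.~Steinhardt and C.~Vafa, arXiv:1806.09718.
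\bibitem{HBBR} L.~Heisenberg, M.~Bartelmann, R.~Brandenberger and A.~Refregier, arXiv:1808.02877.
\bibitem{Akrami} Y.~Akrami, G.~Alestas and S.~Nesseris, arXiv:2504.04226.
\bibitem{curved} S.~Bhattacharya et al., arXiv:2405.17396.
\bibitem{STT} G.~Shiu, F.~Tonioni and H.~V.~Tran, arXiv:2506.19914.
\bibitem{Pourtsidou} A.~Pourtsidou, arXiv:2509.15091.
\bibitem{CDP} M.~Cicoli, G.~Dibitetto and F.~G.~Pedro, arXiv:2002.02695.
\bibitem{RH} M.~Ramos-Hamud, arXiv:2610.34380; M.~Ramos-Hamud, G.~Garc\'ia-Arroyo, F.~Quevedo and J.~A.~V\'azquez, arXiv:2609.22539.
\bibitem{BH1} S.~Brahma and M.~W.~Hossain, JHEP 06 (2019) 070, arXiv:1902.11014.
\bibitem{Ali} A.~Ali, R.~Gannouji, M.~W.~Hossain and M.~Sami, arXiv:1207.3959.
\bibitem{HS} M.~W.~Hossain and A.~A.~Sen, arXiv:1201.6192.
\bibitem{BH2} S.~Brahma and M.~W.~Hossain, arXiv:2007.06425.
\bibitem{Kamada} K.~Kamada, T.~Kobayashi, M.~Yamaguchi and J.~Yokoyama, arXiv:1012.4238.
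\bibitem{OT} J.~Ohashi and S.~Tsujikawa, arXiv:1207.4879.
\bibitem{Tsujikawa} S.~Tsujikawa, arXiv:2508.17231.
\bibitem{Wolf} W.~J.~Wolf, P.~G.~Ferreira and C.~Garc\'ia-Garc\'ia, arXiv:2509.17586.
\bibitem{Hallam} J.~Hallam, K.~Naidoo, S.~Sirera and T.~Baker, arXiv:2607.16395.
\bibitem{KGB} C.~Deffayet, O.~Pujol\`as, I.~Sawicki and A.~Vikman, arXiv:1008.0048.
\bibitem{KYY} T.~Kobayashi, M.~Yamaguchi and J.~Yokoyama, arXiv:1008.0603.
\bibitem{BS} E.~Bellini and I.~Sawicki, arXiv:1404.3713.
\bibitem{CL} R.~Calder\'on and E.~V.~Linder, arXiv:2605.26259.
\bibitem{DBI} E.~Silverstein and D.~Tong, arXiv:hep-th/0310221.
\bibitem{PMB} G.~Payeur, E.~McDonough and R.~Brandenberger, arXiv:2405.05304.
\bibitem{STT2} G.~Shiu, F.~Tonioni and H.~V.~Tran, arXiv:2303.03418.
\bibitem{SS} R.~J.~Scherrer and A.~A.~Sen, arXiv:0712.3450.
\bibitem{Mizuno} S.~Mizuno, S.~Mukohyama, S.~Pi and Y.-L.~Zhang, arXiv:1905.10950.
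\bibitem{ST} A.~R.~Solomon and M.~Trodden, arXiv:2004.09526.
\bibitem{Creminelli} P.~Creminelli, G.~Tambalo, F.~Vernizzi and V.~Yingcharoenrat, arXiv:1910.14035.
\end{thebibliography}

\end{document}
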